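\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage{amsmath,amsfonts,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\def\al{\alpha}
\def\A{{\rm A}}
\def\At{\widetilde{\rm A}}
\def\B{{\rm B}}
\def\CC{{\mathbb C}}
\def\D{{\rm D}}
\def\Hr{{\rm H}}
\def\cO{\mathcal{O}}
\def\Sy{{\rm S}}
\def\U{{\rm U}}
\def\fa{\mathfrak{a}}
\def\fc{\mathfrak{c}}
\def\g{\mathfrak{g}}
\def\h{\mathfrak{h}}
\def\fl{\mathfrak{l}}
\def\fm{\mathfrak{m}}
\def\fs{\mathfrak{s}}
\def\q{\mathfrak{q}}
\def\gl{\mathfrak{gl}}
\def\osp{\mathfrak{osp}}
\def\p{\partial}
\def\ph{\varphi}
\def\ep{\varepsilon}
\def\ot{\otimes}
\def\ge{\geqslant}
\def\le{\leqslant}
\DeclareMathOperator{\Rad}{Rad}
\DeclareMathOperator{\res}{res}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Tor}{Tor}
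\DeclareMathOperator{\gr}{gr}
\DeclareMathOperator{\ad}{ad}

\begin{document}

\title{Invariant differential operators\\ for basic and queer Lie superalgebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Let $\g$ be a basic classical Lie superalgebra acting on $X=\g$, or the queer
Lie superalgebra $\q_N$ acting on the supervariety $X$ of invertible elements
of its coadjoint module. We extend to these actions the theorems of
Harish-Chandra, Wallach and Levasseur--Stafford on radial parts of differential
operators. We describe the radial parts of the centralizer of $\g$ in the
algebra $\D(X)$ of differential operators by one explicit condition for each
isotropic root. They are generated by invariant functions and a single operator
of order two. We also find the radial parts of the quantum Hamiltonian
reduction of $\D(X)$, which form a larger algebra. For $\gl_{m|n}$ and $\q_N$
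this algebra is isomorphic to the reduction, and every operator annihilating
the invariant functions belongs to the left ideal generated by $\g$. The last
statement is false for $\osp_{1|2}$.
\end{abstract}

\section{Main results}

Nazarov and Sergeev \cite{NS} found generators of the centralizer of $\q_M$ in
the enveloping algebra $\U(\q_{N+M})$. For $N=0$ their theorem describes the
centre, that is, the bi-invariant differential operators on the queer
supergroup. The subject of this article is a much larger centralizer. It
consists of all differential operators which commute with the adjoint action.
For a reductive Lie algebra $\g$ with Cartan subalgebra $\h$ and Weyl group
$W$, this centralizer is described by the exact sequence
\begin{equation}\label{LS}
0\to(\D(\g)\,\tau(\g))^{\g}\to\D(\g)^{\g}\to\D(\h)^W\to0
\end{equation}
of Harish-Chandra, Wallach and Levasseur--Stafford \cite{H,W,LS1,LS2}. Here
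$\D$ stands for algebraic differential operators, and $\tau$ for the action by
vector fields. The surjection takes an operator to its radial part, conjugated
by the product of the positive roots. We will find out what becomes of
(\ref{LS}) for Lie superalgebras.

The ground field is $\CC$. We will consider a Lie superalgebra
$\g=\g_0\oplus\g_1$, a $\g$-module $V=V_0\oplus V_1$ and an open subset
$X_0\subset V_0$. Let $X$ be the supervariety with
\begin{equation}\label{DX}
\cO(X)=\cO(X_0)\ot{\textstyle\bigwedge}V_1^*,\qquad
\D(X)=\D(X_0)\ot\End({\textstyle\bigwedge}V_1^*).
\end{equation}
Let $\tau:\g\to\D(X)$ be the action. Let $\h$ be a Cartan subalgebra of $\g_0$,
and $W$ the Weyl group of $\g_0$. Radial parts will be operators on
$C=\fc\cap X_0$ for a certain subspace $\fc\subset V_0$. There are two cases.

\smallskip
\textit{The basic case.} Here $\g$ is one of $\gl_{m|n}$, $\osp_{m|2n}$,
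$D(2,1;a)$, $G(3)$, $F(4)$. The last three will be called exceptional. Put
$X=V=\g$ and $C=\fc=\h$. Fix a non-degenerate even invariant form on $\g$, and a
system of positive roots. Let $k_\gamma\in\fc$ be the vector dual to a root
$\gamma$, and let $\Omega$ be the Laplace operator on $\fc$. Denote by
$\Delta_0$ and $\Delta_1$ the products of the even and of the odd positive
roots. Let $\Phi$ be the set of positive isotropic roots. For $\al\in\Phi$ let
$u_\al$ be the linear function $\al$, and let $v_\al$ be the derivative along
$k_\al$. By \cite{S1}, the restrictions to $C$ of the elements of
$\cO(X)^{\g}$ form the algebra
$$
\Lambda=\{\,f\in\cO(C)^W:\ v_\al(f)\in u_\al\,\cO(C)\ \text{ for all }\al\in\Phi\,\}.
$$

\textit{The queer case.} Here $\g=\q_N$ and $V$ are the eigenspaces of the
involution $E_{ij}\mapsto E_{-i,-j}$ of $\gl_{N|N}$, with the eigenvalues $1$
and $-1$ respectively. The supertrace identifies $V$ with $\g^*$. A basis of
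$V$ consists of the elements
$$
A_{ij}=E_{ij}-E_{-i,-j}\quad\text{and}\quad B_{ij}=E_{i,-j}-E_{-i,j}
\quad\text{where}\quad 1\le i,j\le N.
$$
Let $X_0\cong GL_N$ be the set of invertible elements of $V_0$. Multiplication
by the parity operator identifies $X$ with the queer supergroup. So
$\D(X)^{\g}$ contains the centre of $\U(\q_N)$, as well as the invariants in
$\cO(V)=\Sy(\q_N)$. Let $\fc$ consist of the matrices
$y_1A_{11}+\ldots+y_NA_{NN}$, so that $C=(\CC^*)^N$. Write
$\p_i=\p/\p y_i$ and put
$$
\Omega=\sum_i y_i\,\p_i^2,\qquad
\Delta_0=\prod_{i<j}(y_i-y_j),\qquad
\Delta_1=\prod_{i<j}(y_i+y_j).
$$
Let $\Phi$ be the set of pairs $\al=\{i,j\}$ with $i<j$. For any such pair put
$$
u_\al=1+y_i/y_j\quad\text{and}\quad v_\al=y_i\,\p_i+y_j\,\p_j\,.
$$
Let $\Lambda$ be the algebra generated by the sums $y_1^k+\ldots+y_N^k$ for all
odd $k\in\mathbb Z$. Up to the factor $2$, these sums are restrictions of the
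invariant functions $Y\mapsto\operatorname{str}Y^k$ on $X$.

\smallskip
In both cases write $\D=\D(C)$, $\B=\D^W$ and $\delta=\Delta_0/\Delta_1$. The
\textit{quantum Hamiltonian reduction} of $\D(X)$ is the algebra
$$
\Hr=(\,\D(X)/\D(X)\,\tau(\g)\,)^{\g}.
$$
It acts on $\cO(X)^{\g}$. We will see that for each $\theta\in\Hr$ there is a
unique differential operator $\Rad\theta$ on $C$ with rational coefficients,
such that
$$
\delta\cdot(\theta f)|_C=(\Rad\theta)(\delta\cdot f|_C)
\quad\text{for all}\quad f\in\cO(X)^{\g}.
$$
The map $\Rad$ is a homomorphism. Its composition with the natural map
$\D(X)^{\g}\to\Hr$ will be denoted by the same symbol.

For each $\al\in\Phi$ the operators $u_\al$ and $v_\al$ commute. Consider the
one-sided ideals
$$
I_\al=\D\,u_\al+\D\,v_\al\,,\qquad J_\al=u_\al\D+v_\al\D\,,\qquad
L=\bigcap_{\al\in\Phi}I_\al\,,\qquad R=\bigcap_{\al\in\Phi}J_\al\,.
$$
There is a decomposition $C=C^\al\times C_\al$ such that $\dim C^\al=2$ and
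$u_\al,v_\al\in\D(C^\al)$. If $\g$ is not exceptional, then $C^\al$ corresponds
to the two standard coordinates which occur in $\al$. Otherwise $C^\al$ is any
non-degenerate plane containing $k_\al$, and $C_\al$ is its orthogonal
complement. Put $\D_\al=\D(C_\al)$. Define two subalgebras of $\B$,
\begin{align*}
\At&=\{\,a\in\B:\ a\in\D_\al+I_\al\ \text{ for all }\al\in\Phi\,\},\\
\A&=\{\,a\in\B:\ a\in\D_\al+(I_\al\cap J_\al)\ \text{ for all }\al\in\Phi\,\}.
\end{align*}
They do not depend on the choice of the planes $C^\al$. Indeed, in the basic
case $\D_\al$ can be replaced here by $\D_\al[u_\al,v_\al]$, which is the
centralizer of $u_\al$ and $v_\al$ in $\D$.

\begin{theorem}\label{T1}
a) The homomorphism $\Rad$ maps $\Hr$ onto $\At$. Its kernel is a direct factor
of the algebra $\Hr$.\\
b) Let $\g$ be $\gl_{m|n}$ or $\q_N$. Then $\Rad:\Hr\to\At$ is an isomorphism.
Moreover, every element of $\D(X)$ which annihilates $\cO(X)^{\g}$ belongs to
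$\D(X)\,\tau(\g)$.
\end{theorem}

In particular, an operator on $\gl_{m|n}$ which annihilates all invariant
polynomials also annihilates every invariant generalized function, on any open
subset of any real form.

This fails for $\g=\osp_{1|2}$. There all invariant polynomials are even,
because $-1\in SL_2$ acts as the parity operator. So they are annihilated by the
projector onto the odd functions, which belongs to $\D(X)$. On the other hand,
the orbit of a non-zero even nilpotent element is symplectic of dimension
$2|1$. Near a real point of the orbit, its invariant Berezin density is a
non-zero odd generalized function annihilated by $\tau(\g)$. Nor can $X$ be
replaced by $V$ in the queer case. For $N=1$ let $y,\xi$ be the even and odd
coordinates on $V$. Then $\tau(\g)$ is spanned by $y\,\p_\xi$, while the
invariants are annihilated by $\p_\xi$.

We deduce Theorem \ref{T1} from a description of the module
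$\D(X)/\D(X)\,\tau(\g)$ itself. Let $G_0$ be a connected reductive group with
the Lie algebra $\g_0$, acting on $V$. For $\gl_{m|n}$ and $\q_N$ we take
$GL_m\times GL_n$ and $GL_N$. Let $\ep\in\D(X)$ be the projector onto the
functions of degree zero in the odd variables. Put
$$
P=\ep\,\D(X)\,/\,\ep\,\D(X)\,\tau(\g)\quad\text{and}\quad M=P^{\,G_0}.
$$
Then $P$ is an equivariant $\D(X_0)$-module: the differential of the action of
$G_0$ on $P$ is given by the vector fields of $\g_0$ on $X_0$. Hence $M$ is a
$\B$-module, by (\ref{LS}) for $\g_0$. In the queer case (\ref{LS}) is to be
localized at the determinant. Let $\chi$ be the character by which $W$ acts on
$\Delta_1$. Let $L^\chi$ be the $\chi$-isotypic component of $L$.

\begin{proposition}\label{P1}
The left $\B$-module $M$ is isomorphic to $L^\chi$.
\end{proposition}

Proposition \ref{P1} and Theorem \ref{T1} are proved in Section 2. Taking
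$\g$-invariants is not an exact functor, so these results do not yet describe
the centralizer $\D(X)^{\g}$. That is done by the next theorem, which is proved
in Section 3.

\begin{theorem}\label{T2}
a) The homomorphism $\Rad$ maps $\D(X)^{\g}$ onto $\A$.\\
b) The algebra $\A$ is generated by $\Lambda$ and $\Omega$.
\end{theorem}

Thus for $\gl_{m|n}$ and $\q_N$ the counterpart of (\ref{LS}) is the exact
sequence
$$
0\to(\D(X)\,\tau(\g))^{\g}\to\D(X)^{\g}\to\A\to0\,.
$$
For the remaining $\g$ we identify the direct factor in Theorem \ref{T1}(a)
with the endomorphisms of the part of $P$ lying outside the Springer block.
We do not compute that part.

Like the centralizers in \cite{NS}, the algebras $\A$ are linked by surjective
homomorphisms. Suppose that $\Phi\ne\varnothing$ and fix $\al\in\Phi$. The sum
$\D_\al+I_\al$ is direct. Let $\rho:\A\to\D_\al$ be the projection. Define
$\g'$ by the table
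$$
\begin{array}{c|c|c|c|c|c}
\g&\gl_{m|n}&\q_N&\osp_{2m|2n}\,,\ \osp_{2m+1|2n}&D(2,1;a),\ G(3)&F(4)\\
\hline
\g'&\gl_{m-1|n-1}&\q_{N-2}&\osp_{2m-1|2n-2}&\mathfrak{sl}_2&G_2
\end{array}
$$
and let $\A'\subset\D_\al$ be the algebra $\A$ corresponding to $\g'$. For the
Lie algebras $\mathfrak{sl}_2$ and $G_2$ this means the algebra of all
operators invariant under the Weyl group.

\begin{proposition}\label{P2}
Suppose that $\Phi\ne\varnothing$. Then $\rho$ is a homomorphism of $\A$ onto
$\A'$. Its kernel $(L\cap R)^W$ is the smallest non-zero two-sided ideal of
$\A$. Hence the two-sided ideals of $\A$ form a finite chain. Further,
$\A\ne\At$, so that the map $\D(X)^{\g}\to\Hr$ is not surjective.
\end{proposition}

This proposition is also proved in Section 3.

We close this section with some remarks on earlier work. The homomorphism in
(\ref{LS}) is due to Harish-Chandra \cite{H}. Its surjectivity was proved by
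Wallach \cite{W} outside type $E$, and by Levasseur and Stafford \cite{LS1} in
general. The kernel was found in \cite{LS2}. For polar representations of
reductive groups see \cite{BLNS}.

The results for Lie superalgebras known to us concern commutative algebras of
operators. Berezin \cite{B} computed the radial parts of the Laplace--Casimir
operators; see also \cite{HK}, and \cite{S2} for the queer supergroup. In the
basic case our Lemma \ref{Lap} is essentially his formula. The invariant
polynomials were studied by Berezin and Kac, and described by Sergeev
\cite{S1}. Their divisibility conditions were interpreted as invariance under a
Weyl groupoid in \cite{SV}. The conditions defining $\A$ and $\At$ are
non-commutative versions of these. The Harish-Chandra isomorphism for
supersymmetric spaces is proved in \cite{RSSS}.

Passing from $\D(X)$ to $\D(X_0)$ by means of $\ep$ is the affine case of
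Penkov's equivalence \cite{P}. The idea of using the Laplace operator to exclude
objects supported on the singular set goes back to Harish-Chandra. One-sided
ideals preserved by a deformed Calogero--Moser operator appear in the work of
Berest and Chalykh \cite{BC}. The proof of Proposition \ref{RL} is modelled on
the contractions of tensors in the theory of Brauer algebras.

\section{Proof of Theorem \ref{T1}}

We will use the following properties of the root systems in the basic case,
see \cite{K,Se}. If $\al\in\Phi$ and a root $\gamma$ is not orthogonal to $\al$,
then exactly one of $\gamma\pm\al$ is a root. Twice a non-isotropic odd root is
an even root. The group $W$ acts transitively on the isotropic roots taken up to
sign. In the queer case $W$ acts on $\Phi$ transitively too.

Call a subset $S\subset\Phi$ \textit{orthogonal} if it consists of pairwise
orthogonal roots, or of disjoint pairs in the queer case. If $\g$ is
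exceptional, this means that $|S|\le1$. Otherwise it means that the elements of
$S$ involve disjoint pairs of coordinates. Let $C^\circ\subset C$ be the set
where $\Delta_0\ne0$. By the above properties, for each $c\in C^\circ$ the set
$$
S(c)=\{\,\al\in\Phi:\ u_\al(c)=0\,\}
$$
is orthogonal. Let $\cO_c$ be the local ring of $C$ at $c$, and let $\D_c$ be
the algebra of differential operators with coefficients in $\cO_c$.

Choose coordinates $u=u_\al$ and $z$ on $C^\al$ so that $v_\al=\p_z$ in the
basic case, and $v_\al=z\,\p_z$ with $z=y_j$ in the queer case. Then $\D/I_\al$
is a free $\D_\al$-module with the basis
\begin{equation}\label{basis}
\p_u^{\,k}z^{\,l}\quad\text{where}\quad k\ge0\,;
\end{equation}
here $l\ge0$ in the basic case, and $l\in\mathbb Z$ in the queer case. The common
kernel of $u_\al$ and $v_\al$ on this module is $\D_\al\cdot1$. Hence
\begin{equation}\label{ideal}
\{\,a\in\D:\ I_\al\,a\subset I_\al\,\}=\D_\al\oplus I_\al\,.
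\end{equation}
Every element of $\D/I_\al$ is annihilated by a power of $u_\al$. Filtering by
$k$, we see that no non-zero element is annihilated by a function not divisible
by $u_\al$. The same is true for $\D/J_\al$. Therefore
\begin{equation}\label{sat}
I_\al=\D\cap\D_cI_\al\quad\text{and}\quad J_\al=\D\cap J_\al\D_c
\quad\text{whenever}\quad u_\al(c)=0\,.
\end{equation}

Over $C^\circ$ we will use other generators $w_\al,\pi_\al$ of these ideals. In
the basic case put $w_\al=u_\al$ and $\pi_\al=\p_\al=v_\al$. In the queer case
put $k_\al=A_{ii}-A_{jj}$ and
$$
w_\al=y_i+y_j\,,\qquad\p_\al=\p_i-\p_j\,,\qquad
\pi_\al=\p_\al-2/(y_i-y_j)\,.
$$
In the coordinates $w=w_\al$ and $t=(y_i-y_j)/2$ we then have
$v_\al=\p_w\,w+t\,\pi_\al=w\,\p_w+\pi_\al\,t$. So in both cases $w_\al$ and
$\pi_\al$ generate the left ideal $\D_cI_\al$ and the right ideal $J_\al\D_c$,
for each $c\in C^\circ$. They commute with each other and with $\D_\al$.

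Fix $c\in C^\circ$ and put $S=S(c)$. The function
$\lambda=\delta\prod_{\al\in S}w_\al$ is invertible in $\cO_c$. We claim that
\begin{equation}\label{lam}
\lambda\,\p_\al\,\lambda^{-1}\in\pi_\al+\cO_c\,w_\al
\quad\text{for}\quad\al\in S\,.
\end{equation}
The vector field $\p_\al$ is tangent to the hyperplane $w_\al=0$, and annihilates
$w_\beta$ for all $\beta\in S$. So it suffices to consider the restriction of
$\delta\,w_\al$ to this hyperplane. In the queer case the restriction is
$y_i-y_j$ times a function of the other coordinates. In the basic case
$\pm(\delta\,w_\al)^2$ is the product of all even roots, divided by the product
of all odd roots except $\pm\al$. On the hyperplane the roots not orthogonal to
$\al$ cancel in pairs $\gamma,\gamma\pm\al$. The remaining roots are annihilated
by $\p_\al$. This proves (\ref{lam}).

For $p\in\Sy(V)$ let $\p(p)\in\D(X)$ be the corresponding operator with constant
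coefficients. Let $\res$ denote the restriction of functions from $X$ to $C$.
Regard $E_c=\cO_c\ot\Sy(V)$ as a space of operators $\cO(X)\to\cO_c$, with
$p\in\Sy(V)$ acting as $\res\p(p)$. This is a left $\D_c$-module and a right
$\D(X)$-module. For homogeneous $x\in\g$ and $p\in\Sy(V)$ we have in $E_c$
\begin{equation}\label{act}
p\cdot\tau(x)=-(-1)^{\deg x\,\deg p}\,\bigl(\,[x,c']\,p+(\ad x)(p)\,\bigr).
\end{equation}
Here $c'$ is the variable point of $C$, so that $[x,c']\in\cO_c\ot V$.

The algebra $\Lambda$ contains $\dim C$ algebraically independent functions.
Hence a differential operator on $C$ with rational coefficients is determined
by its values on $\delta\Lambda$. This gives the uniqueness in the next
proposition.

\begin{proposition}\label{loc}
For each $\xi\in E_c$ there is a unique operator $\ph(\xi)\in\D_c$ such that
$$
\xi(f)=\ph(\xi)(\delta\cdot f|_C)\quad\text{for all}\quad f\in\cO(X)^{\g}.
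$$
The map $\ph$ induces an isomorphism of left $\D_c$-modules
$E_c/E_c\,\tau(\g)\to\D_cL$.
\end{proposition}

\begin{proof}
Let $\fl$ and $\fs$ be the centralizers of $c$ in $\g$ and $V$. Let $\fm$ be the
image of $(\ad c)^2$ in $\g$. Since $c$ is semisimple, $\fm$ is an
$\fl$-stable complement to $\fl$, and $\ad c$ maps it isomorphically onto a
complement to $\fs$ in $V$. Put $E_{\fs}=\cO_c\ot\Sy(\fs)$. This is a left
$\D_c$-submodule of $E_c$, stable under $\tau(\fl)$ by (\ref{act}). The natural
map
\begin{equation}\label{slice}
E_{\fs}\ot_{\,\U(\fl)}\U(\g)\to E_c
\end{equation}
is bijective. Indeed, by the Poincar\'e--Birkhoff--Witt theorem and
(\ref{act}), the associated graded map is, up to signs, the map of symmetric
algebras over $\cO_c$ induced by
$$
\cO_c\ot(\fs\oplus\fm)\to\cO_c\ot V:\quad(s,x)\mapsto s+[x,c']\,.
$$
This map is invertible at $c'=c$. So
$E_c/E_c\,\tau(\g)=E_{\fs}/E_{\fs}\,\tau(\fl)$.

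The space $\fl$ is spanned by $\h$ and by odd weight vectors $e_{\pm\al}$ with
$\al\in S$. The space $\fs$ is spanned by $\fc$ and by odd vectors $f_{\pm\al}$
of the same weights. The weights of the vectors $e_\al$ with $\al\in S$ are
linearly independent. In the basic case $f_{\pm\al}=e_{\pm\al}$. In the queer
case $f_\al=B_{ij}$, $f_{-\al}=B_{ji}$ and $e_\al=E_{i,-j}+E_{-i,j}$, so that
\begin{equation}\label{qbr}
[e_\al,c']=-(y_i+y_j)\,B_{ij}\quad\text{and}\quad[e_\al,B_{ji}]=-k_\al\,.
\end{equation}
In both cases $[e_{\pm\al},c']$ is a non-zero multiple of $w_\al f_{\pm\al}$,
and $[e_{\pm\al},f_{\mp\al}]$ is a non-zero multiple of $k_\al$. All other
brackets of the vectors $e_{\pm\al}$ with the vectors $f_{\pm\beta}$ vanish.

First let $S=\{\al\}$. Then $E_{\fs}$ has a $\D_c$-basis consisting of $b_0=1$
and of scalar multiples $b_\pm$ and $b_1$ of $f_{\pm\al}$ and $f_{-\al}f_\al$. We
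can normalize these multiples and the vector $e_{-\al}$ so that
\begin{equation}\label{four}
\begin{aligned}
b_0\,\tau(e_{\pm\al})&=w_\al\,b_\pm\,,&\qquad
b_\mp\,\tau(e_{\pm\al})&=\pm(\p_\al\,b_0-w_\al\,b_1)\,,\\
b_1\,\tau(e_{\pm\al})&=\p_\al\,b_\pm\,,&
b_\pm\,\tau(e_{\pm\al})&=0\,.
\end{aligned}
\end{equation}
Indeed, by (\ref{act}) these formulas hold with some non-zero coefficients.
Normalize $b_\pm$ and $b_1$ by the formulas for $b_0\,\tau(e_{\pm\al})$ and
$b_1\,\tau(e_\al)$. As $\tau(e_\al)^2=0$, the element $b_-\,\tau(e_\al)$ is
proportional to $\p_\al b_0-w_\al b_1$. Rescale $e_{-\al}$ together with $b_-$
to make them equal. The other formulas follow, because the anticommutator of
$\tau(e_\al)$ and $\tau(e_{-\al})$ lies in $\tau(\h)$ and annihilates $b_0,b_1$.

Now let $S$ be arbitrary. For $Q\subset S$ let $b_Q\in\Sy(\fs)$ be the product
of the elements $b_1$ corresponding to all $\al\in Q$. These products form a
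$\D_c$-basis of the zero weight space of $E_{\fs}$. The other weight spaces lie
in $E_{\fs}\,\tau(\h)$. By (\ref{four}), the module $E_{\fs}/E_{\fs}\,\tau(\fl)$
has the generators $b_Q$ and the defining relations
\begin{equation}\label{rel}
\p_\al\,b_Q=w_\al\,b_{Q\cup\{\al\}}\quad\text{for}\quad\al\in S\setminus Q\,.
\end{equation}
The elements $w_\al,\p_\al$ with $\al\in S$ generate a polynomial subalgebra of
$\D_c$, over which $\D_c$ is flat. Over that subalgebra, the relations
(\ref{rel}) define the tensor product of the ideals
$(w_\al,\p_\al)\subset\CC[w_\al,\p_\al]$. This tensor product is the
intersection of the ideals generated by the pairs $w_\al,\p_\al$. So we get an
isomorphism
$$
\iota:\ E_c/E_c\,\tau(\g)\to\bigcap_{\al\in S}(\D_c\,w_\al+\D_c\,\p_\al)\,,
\qquad\iota(b_\varnothing)=\prod_{\al\in S}w_\al\,.
$$
Put $\ph(\xi)=\iota(\xi)\,\lambda^{-1}$. By (\ref{lam}) the image of $\ph$ is
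$\D_cL$. For an invariant $f$, the difference
$\xi(f)-\ph(\xi)(\delta\cdot f|_C)$ is a $\D_c$-linear map from
$E_c/E_c\,\tau(\g)$ to the rational functions. It vanishes on
$b_\varnothing=\res$, and hence on all $b_Q$ by (\ref{rel}).
\end{proof}

In particular, for $\theta\in\Hr$ the operator
$\Rad\theta=\delta\,\ph(\res\theta)$ exists, and
\begin{equation}\label{right}
\ph(\xi\,\theta)=\ph(\xi)\,\Rad\theta\,.
\end{equation}

\begin{lemma}\label{Lap}
a) There is an element $\Theta\in\D(X)^{\g}$ with $\Rad\Theta=\Omega$. We have
$L\,\Omega\subset L$.\\
b) There is an element $\Theta_0\in\D(X_0)^{G_0}$ of order at most $2$, such
that $\Theta-\Theta_0\ot1$ has order at most $1$ in the even variables. The
image of $\Theta_0$ in $\B$ differs from $\Omega$ by an operator of order at
most $1$.
\end{lemma}

\begin{proof}
In the basic case choose root vectors with $[e_\gamma,e_{-\gamma}]=k_\gamma$.
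The Casimir element of $\Sy^2(\g)$ is the sum of that of $\Sy^2(\fc)$ and of the
terms $2\,(-1)^{\deg\gamma}e_\gamma e_{-\gamma}$ with $\gamma>0$. Let $\Theta$
be the corresponding operator with constant coefficients. At a generic point
$c$ we have $e_\gamma e_{-\gamma}\equiv\gamma^{-1}k_\gamma$ modulo
$E_c\,\tau(\g)$, by (\ref{act}). So $\Theta$ acts on the restrictions of
invariants as
\begin{equation}\label{r1}
\Omega+2\sum_{\gamma>0}(-1)^{\deg\gamma}\,\gamma^{-1}\,\p(k_\gamma)\,.
\end{equation}

In the queer case take the matrices $\mathbf A=(A_{ij})$ and
$\mathbf B=(B_{ij})$ with entries in $\Sy(V)$. Each odd element of $\g$ acts by
$\mathbf A\mapsto-x\mathbf B-\mathbf Bx$ and
$\mathbf B\mapsto\mathbf Ax-x\mathbf A$ for a numerical matrix $x$. By the
Leibniz rule, the pair
$(\mathbf A^2+\mathbf B^2,\ \mathbf A\mathbf B+\mathbf B\mathbf A)$ transforms
in the same way as $(\mathbf A,\mathbf B)$. This gives a $\g$-homomorphism
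$V\to\Sy^2(V)$, and hence an invariant element
$\Theta\in V^*\ot\Sy^2(V)\subset\D(X)$. By (\ref{act}) and (\ref{qbr}), for
$\al=\{i,j\}$ we have
$$
A_{ij}A_{ji}\equiv(y_i-y_j)^{-1}k_\al\quad\text{and}\quad
B_{ij}B_{ji}\equiv-(y_i+y_j)^{-1}k_\al\,.
$$
Since $\res\Theta=\sum_iy_i\,(\mathbf A^2+\mathbf B^2)_{ii}$, the operator
$\Theta$ acts on the restrictions of invariants as
\begin{equation}\label{r2}
\Omega+\sum_{i<j}\Bigl(\frac{y_i+y_j}{y_i-y_j}-\frac{y_i-y_j}{y_i+y_j}\Bigr)(\p_i-\p_j)\,.
\end{equation}
In both cases we get Part (b) by taking for $\Theta_0$ the sum of the terms of
$\Theta$ which involve only the even variables.

Each of the operators (\ref{r1}) and (\ref{r2}) equals
$\delta^{-1}\Omega\,\delta-\omega$, where $\omega$ is the function
$\Omega(\delta)/\delta$. Thus $\Rad\Theta=\Omega-\omega$. The function $\omega$
on $\fc$ is $W$-invariant and homogeneous of negative degree. It can have poles
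only along the mirrors of $W$ and the hyperplanes $w_\al=0$. Along a mirror
$\delta$ has order $0$ or $1$. So $\omega$ has at most a simple pole there, and
by the invariance it has none. Let $c$ be a generic point of the hyperplane
$w_\al=0$. Then $\pi_\al\in\D_cL$, so that $\pi_\al(\Omega-\omega)\in\D_c$ by
Proposition \ref{loc} and (\ref{right}). Hence $\omega\in\cO_c$. Therefore
$\omega=0$. Now (\ref{right}) gives $\D_cL\,\Omega\subset\D_cL$ for all
$c\in C^\circ$. So $L\,\Omega\subset L$ by (\ref{sat}).
\end{proof}

Filter $\D$ by the order of operators, so that $\gr\D=\cO(T^*C)$. We will use
Gabber's theorem \cite{Ga}. It says that for a $\D$-module $Z$ with a good
filtration, every minimal prime over the annihilator of $\gr Z$ is closed under
the Poisson bracket.

\begin{lemma}\label{key}
Let $Z$ be a left $\D$-module with a good filtration $\{Z_k\}$. Suppose that $Z$
has a $\D$-linear endomorphism $m\mapsto m\,\Omega$ such that
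$\Omega\,m-m\,\Omega\in Z_{k+1}$ for all $m\in Z_k$. If the restriction of $Z$
to $C^\circ$ is zero, then $Z=0$.
\end{lemma}

\begin{proof}
Put $\nabla m=\Omega\,m-m\,\Omega$. Then
$\nabla(a\,m)=[\Omega,a]\,m+a\,\nabla m$ for $a\in\D$. Hence the annihilator of
$\gr Z$ is stable under the derivation $\{\sigma,\cdot\,\}$, where $\sigma$ is the
symbol of $\Omega$. In characteristic zero, every minimal prime $\mathfrak p$
over this annihilator is then stable too. Suppose that $Z\neq0$, so that
$\mathfrak p$ exists. A power of $\Delta_0$ annihilates $\gr Z$. So $\mathfrak p$
contains a linear factor $\beta$ of $\Delta_0$, and contains
$\{\sigma,\beta\}$. By Gabber's theorem it contains
$\{\{\sigma,\beta\},\beta\}$. In the basic case this is the non-zero number
$2\,(\beta,\beta)$. In the queer case $\beta=y_i-y_j$ and we get
$2\,(y_i+y_j)$, so that $\mathfrak p$ contains the invertible function $y_i$. In
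both cases we have a contradiction.
\end{proof}

The condition on the filtration in this lemma passes to any submodule preserved
by the endomorphism, and to the corresponding quotient module. It holds for
$\D$, and hence for $L$.

\begin{proof}[Proof of Proposition \ref{P1}]
For $\theta\in M$ put $\psi(\theta)=\Delta_0\,\ph(\res\theta)\in\D(C^\circ)$. By
the uniqueness in Proposition \ref{loc}, the map $\psi$ is $\B$-linear, and $W$
acts on its image by the character $\chi$. Extend it to a $\D$-linear map
$$
\psi:\ \widetilde M=\D\ot_{\B}M\to\D(C^\circ)\,.
$$

Let $T_0\subset G_0$ be the maximal torus with the Lie algebra $\h$, and let
$N_0$ be its normalizer. The set of regular semisimple elements of $X_0$ is
$G_0\times_{N_0}C^\circ$. Hence $M[\Delta_0^{-2}]$ is the space of
$N_0$-invariants in $\cO(C^\circ)\ot_{\cO(X_0)}P$. The stalks of the latter
module are the quotients $E_c/E_c\,\tau(\g)$. The torus $T_0$ acts on them
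trivially, while $W$ acts on $C^\circ$ freely. So Proposition \ref{loc} shows
that over $C^\circ$ the map $\psi$ is an isomorphism of $\widetilde M$ onto $L$.

Filter $P$ by the order in the even variables. By Hilbert's theorem,
$\gr M=(\gr P)^{G_0}$ is finitely generated over $\gr\D(X_0)^{G_0}$. The map
$\D(X_0)^{G_0}\to\B$ does not increase the order. Hence the tensor product
filtration on $\widetilde M$ is good. Right multiplication by $\Theta$ on $M$
defines an endomorphism of $\widetilde M$. By (\ref{right}) it corresponds under
$\psi$ to right multiplication by $\Omega$. Let $\Omega_0\in\B$ be the image of
$\Theta_0$. Then
$$
\Omega\,a\ot\theta-a\ot\theta\,\Theta=
[\Omega,a]\ot\theta+a\,(\Omega-\Omega_0)\ot\theta+
a\ot(\Theta_0\,\theta-\theta\,\Theta)\,.
$$
So by Lemma \ref{Lap}(b) the filtration on $\widetilde M$ satisfies the condition
of Lemma \ref{key}. Apply that lemma to the modules
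$$
\ker\psi\,,\qquad\psi(\widetilde M)/(\psi(\widetilde M)\cap L)\,,\qquad
L/(\psi(\widetilde M)\cap L)\,.
$$
All three vanish. Thus $\psi$ maps $\widetilde M$ isomorphically onto $L$. It
maps $M=\widetilde M^{\,W}$ onto $L^\chi$.
\end{proof}

The crossed product $W\ltimes\D$ is a simple algebra. Hence so is $\B$, and
taking $W$-invariants is an equivalence between their categories of modules.
The endomorphisms of the $\B$-module $L^\chi$ are therefore the right
multiplications by those $W$-invariant elements $a$ of the skew field of
fractions of $\D$ which satisfy $L\,a\subset L$.

\begin{lemma}\label{end}
The set of all such elements $a$ is $\At$.
\end{lemma}

\begin{proof}
The elements of $\At$ have these properties by (\ref{ideal}). Conversely, let
$L\,a\subset L$. The ideal $L$ contains the function $\prod_\al u_\al$, so $a$ is
a differential operator with rational coefficients. The operators $v_\al$
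commute, so $L$ also contains $v=\prod_\al v_\al$. Suppose that $a$ has a pole
along an irreducible divisor of $C$. Subtract from $a$ an operator regular along
this divisor, so that the principal symbol of the difference $a_1$ has a pole.
The symbol of $v$ does not vanish identically over the divisor. So $v\,a_1$ has
a pole, contrary to $v\,a\in\D$. Thus $a\in\B$.

Let $b\in I_\al$ and put $f=\prod_{\beta\ne\al}u_\beta$. Then $f^k\,b\in L$ for
large $k$. So $f^k\,b\,a\in I_\al$, and hence $b\,a\in I_\al$. By (\ref{ideal}) we
get $a\in\At$.
\end{proof}

To complete the proof of Theorem \ref{T1} we use a theorem of Gunningham
\cite[Theorem A]{Gu}. It states that the category of $G_0$-equivariant
$\D(\g_0)$-modules is an orthogonal direct sum of blocks, labelled by Lusztig's
cuspidal data. Each block is the category of modules over the crossed product of
$\D(\mathfrak z)$ by a relative Weyl group, where $\mathfrak z$ is the centre of
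a Levi subalgebra. For products of general linear groups there is only one
block.

The functor of $G_0$-invariants is represented by the projective module
$\D(\g_0)/\D(\g_0)\,\tau(\g_0)$. By (\ref{LS}) its endomorphism algebra is a
domain, so it belongs to a single block, the Springer block. It generates this
block, because the above crossed products are simple. So the functor of
invariants is an equivalence of the Springer block with the category of
$\B$-modules, and it vanishes on the other blocks. In the queer case an
equivariant $\D(X_0)$-module is also an equivariant $\D(\gl_N)$-module, so it has
non-zero invariants unless it is zero. Hence in that case the functor of
invariants is an equivalence of the whole category with the category of
$\B$-modules.

Accordingly write $P=P'\oplus P''$, where $P'$ lies in the Springer block and
$P''$ has no invariants. For $\gl_{m|n}$ and $\q_N$ we have $P''=0$. The algebra
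$\Hr$ is the algebra of endomorphisms of $\D(X)/\D(X)\,\tau(\g)$, acting on the
right. By (\ref{DX}), multiplication by $\ep$ is a Morita equivalence. Hence
$$
\Hr=\End(P)=\End_{\B}(M)\times\End(P'')\,.
$$
By Proposition \ref{P1} and Lemma \ref{end} the first factor is $\At$. By
(\ref{right}) the projection onto it is $\Rad$. This gives Part (a) of the
theorem, and the first statement of Part (b).

Finally, the annihilator of $\cO(X)^{\g}$ is a left ideal of $\D(X)$ containing
$\tau(\g)$. It corresponds to an equivariant submodule of $P$. The invariants of
this submodule lie in $\ker\psi=0$. For $\gl_{m|n}$ and $\q_N$ the submodule is
therefore zero. Theorem \ref{T1} is proved.

\section{Proof of Theorem \ref{T2}}

Let $\A_0\subset\B$ be the subalgebra generated by $\Lambda$ and $\Omega$. By
Lemma \ref{Lap} it is contained in $\Rad(\D(X)^{\g})$. We will show that
$\Rad(\D(X)^{\g})\subset\A$, and then that $\A=\A_0$.

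\begin{proposition}\label{two}
If $\theta\in\D(X)^{\g}$ then $\Rad\theta\in\A$.
\end{proposition}

\begin{proof}
Odd elements have zero radial parts, so let $\theta$ be even. Put
$a=\Rad\theta$ and fix $\al\in\Phi$. By Theorem \ref{T1} we have $a=a_0+a_1$ with
$a_0\in\D_\al$ and $a_1\in I_\al$. We must show that $a_1\in J_\al$.

Choose $c\in C^\circ$ with $S(c)=\{\al\}$, and use the notation from the proof of
Proposition \ref{loc}. By (\ref{lam}) we have
$\lambda\,\p_\al\,\lambda^{-1}=\pi_\al+h\,w_\al$ with $h\in\cO_c$. Replace the
basis $b_0,b_\pm,b_1$ by $\lambda b_0$, $\lambda b_\pm$, $\lambda(b_1-h\,b_0)$.
In the new basis the formulas (\ref{four}) hold with $\pi_\al$ in place of
$\p_\al$. Moreover $\ph(b_0)=w_\al$ and $\ph(b_1)=\pi_\al$. So
\begin{equation}\label{pm}
\xi\,\tau(e_{\pm\al})=\ph(\xi)\,b_\pm\quad\text{for}\quad
\xi\in\D_c\,b_0\oplus\D_c\,b_1\,.
\end{equation}

Let $\U^+\subset\U(\g)$ be the image of the augmentation ideal of $\Sy(\fm)$
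under the symmetrization map. By (\ref{slice}) we have
$E_c=E_{\fs}\oplus E_{\fs}\,\tau(\U^+)$. Both summands are stable under $\D_c$ and
$\tau(\fl)$, and $\ph$ vanishes on the second one. For $\xi\in E_{\fs}$ let
$\vartheta(\xi)$ be the projection of $\xi\,\theta$ to $E_{\fs}$. The map
$\vartheta$ is $\D_c$-linear, commutes with $\tau(\fl)$, and satisfies
$\ph(\vartheta(\xi))=\ph(\xi)\,a$. In particular, it preserves the weights.
Applying it to (\ref{pm}) we get $\vartheta(b_\pm)=a\,b_\pm$.

Right multiplication by $\tau(e_\al)$ makes $E_{\fs}$ into the Koszul complex
$$
0\to\D_c\,b_-\to\D_c\,b_0\oplus\D_c\,b_1\to\D_c\,b_+\to0\,,
$$
which is a free resolution of $\D_c/\D_cI_\al$. The map $\vartheta$ is an
endomorphism of this complex. So is the $\D_c$-linear map $\vartheta_0$ which
multiplies each basis vector by $a_0$, because $a_0$ commutes with $w_\al$ and
$\pi_\al$. Since $a_1\in I_\al$, the difference $\vartheta-\vartheta_0$ induces
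zero on $\D_c/\D_cI_\al$. Hence it is homotopic to zero. If $s$ is a homotopy,
then
$$
a_1\,b_-=s(\pi_\al\,b_0-w_\al\,b_1)=\pi_\al\,s(b_0)-w_\al\,s(b_1)\,.
$$
Thus $a_1\in J_\al\D_c$, and $a_1\in J_\al$ by (\ref{sat}).
\end{proof}

The next two propositions show that $\A_0$ contains $(L\cap R)^W$.

\begin{proposition}\label{RL}
We have $(L\cap R)^W=R^W L^W$.
\end{proposition}

\begin{proof}
By the Morita equivalence $L=\D\,L^W$ and $R=R^W\D$. Averaging over $W$ then
gives $(RL)^W=R^WL^W$. So it suffices to show that the multiplication map
$R\ot_{\D}L\to L\cap R$ is surjective on $W$-invariants.

For an orthogonal set $S$ let $I_S$ and $J_S$ be the sums of the ideals $I_\al$
and $J_\al$ over $\al\in S$. Define a complex $K$ by
$$
K^p=\bigoplus_{|S|=p}(\D/I_S)\ot{\textstyle\bigwedge^p}\CC^S,
$$
where $S$ ranges over the orthogonal sets. The differential is the alternating
sum of the natural projections. So $K^0=\D$ and $H^0(K)=L$. Let us show that $K$
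has no other cohomology.

Let $Y_S\subset T^*C$ be the subvariety defined by the symbols of $u_\al$ and
$v_\al$ with $\al\in S$. These symbols have independent differentials, and
$\gr(\D/I_S)=\cO(Y_S)$. Take a point of $T^*C$ such that the set of all $\al$ for
which it lies in $Y_{\{\al\}}$ is orthogonal. Near this point $\gr K$ is the
tensor product of the complexes $\cO(T^*C)\to\cO(Y_{\{\al\}})$ for a transversal
family of smooth subvarieties. So it is exact there in positive degrees. Hence
for $p>0$ each component of the characteristic variety of $H^p(K)$ lies in
$Y_{\{\al\}}\cap Y_{\{\beta\}}$ for some set $\{\al,\beta\}$ which is not
orthogonal. But for such a set the Poisson bracket of the symbols of $v_\al$ and
$u_\beta$ is an invertible function. By Gabber's theorem $H^p(K)=0$.

Thus $K$ is a resolution of $L$. In the same way the modules $\D/J_S$ form a
resolution $K'$ of $R$. Let $T$ be the derived tensor product of $K'$ and $K$
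over $\D$, computed by the bar construction. Then $H^0(T)=R\ot_{\D}L$, and
$H^i(T)=0$ for $i>0$. As a graded space, $T$ is a direct sum of terms labelled by
the pairs $(S',S)$ of orthogonal sets. The terms with $|S\cap S'|\ge k$ form a
$W$-stable subcomplex $T_k$. Put $F=T/T_1$.

There is a spectral sequence converging to the cohomology of $F$, whose first
page consists of the spaces
\begin{equation}\label{tor}
\Tor_q^{\D}(\D/J_{S'},\D/I_S)\quad\text{with}\quad S\cap S'=\varnothing\,.
\end{equation}
The space (\ref{tor}) has total degree $p-q$, where $p=|S|+|S'|$. It is the
Koszul homology of the $2|S'|$ commuting operators $u_\beta,v_\beta$ with
$\beta\in S'$, acting on $\D/I_S$. Pass to the symbols. As $Y_S$ is smooth, the
space (\ref{tor}) vanishes unless $Y_S$ meets $Y_{S'}$ and $q\le e$. Here $e$ is
$2|S'|$ minus the codimension of $Y_S\cap Y_{S'}$ in $Y_S$.

If $\g$ is exceptional, then $e=0$. Otherwise regard $S$ and $S'$ as matchings on
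the set of coordinates. Their union consists of paths and cycles. A path gives
independent equations. So does a cycle of length two, which can occur only for
$\osp_{m|2n}$ and consists of two non-proportional roots. Any other cycle has at
least four edges, and contributes at most $2$ to $e$. So a non-zero space
(\ref{tor}) with $q>0$ has $p\ge4$ and $q\le p/2$. Its total degree is at least
$2$. It follows that $H^i(F)=0$ for $i<0$, and that
$$
H^0(F)=\ker\Bigl(\,\D\to\bigoplus_{\al}(\D/I_\al\oplus\D/J_\al)\Bigr)=L\cap R\,.
$$
The natural map $H^0(T)\to H^0(F)$ is the multiplication. Hence it suffices to
show that $H^1(T_1)^W=0$.

The quotient $T_k/T_{k+1}$ is a direct sum over the orthogonal sets
$Q=S\cap S'$ of size $k$. By the K\"unneth formula, the summand for $Q$ is
quasi-isomorphic to
\begin{equation}\label{kun}
F_Q\ot\bigotimes_{\al\in Q}Z_\al\,.
\end{equation}
Here $F_Q$ is the complex $F$ constructed from the remaining coordinates, and
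from those elements of $\Phi\setminus Q$ which are orthogonal to $Q$. The factor
$Z_\al$ is the Koszul complex of $u_\al,v_\al$ acting on the span of the elements
(\ref{basis}). It is placed in the degrees $0,1,2$.

In the basic case $Z_\al$ has cohomology $\CC$ in degree $0$, and none in the
other degrees. Let us show by induction on $\dim C$ that $F$ and $T_1$ have
cohomology only in degree $0$. For $T_1$ this follows from (\ref{kun}) and the
induction assumption. For $F$ it then follows from the exact sequences
$H^i(T)\to H^i(F)\to H^{i+1}(T_1)$ with $i>0$. The induction starts when there are
no roots left, and then $T_1=0$. Thus $H^1(T_1)=0$.

In the queer case let $\xi_u,\xi_v$ be the Koszul generators corresponding to
$u_\al,v_\al$. The cohomology of $Z_\al$ has the basis $1\ot\xi_u\wedge\xi_v$
and $1\ot\xi_u$. The transposition of the two indices in $\al=\{i,j\}$ fixes
$v_\al$ and multiplies $u_\al$ by $y_j/y_i$. The last function acts on the class
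of $1$ in $\D/I_\al$ as $-1$. So the transposition acts on the cohomology of
$Z_\al$ as $-1$. It acts trivially on the other factors in (\ref{kun}). Hence for
$k\ge1$ the cohomology of $T_k/T_{k+1}$ has no $W$-invariants, and
$H^1(T_1)^W=0$.
\end{proof}

We will need more elements of $\A_0$ in the queer case. Let $y$ be the coordinate
on $\CC^*$, and put $d=y\,\p_y$. Let $*$ be the anti-involution of $\D(\CC^*)$
with $y^*=-y$ and $d^*=-d$. Let $\fa$ be the Lie algebra of all $a\in\D(\CC^*)$
with $a^*=-a$. For Lie algebras of this kind see \cite{KWY}. The symbols of the
elements of $\fa$ are spanned by the monomials $y^kd^{\,l}$ with $k+l$ odd. We have
\begin{equation}\label{poi}
\{\,y^kd^{\,l},\,y^{k'}d^{\,l'}\}=(l\,k'-k\,l')\,y^{k+k'}d^{\,l+l'-1}.
\end{equation}
The Lie algebra $\fa$ is generated by the odd powers of $y$ and by $y\,\p_y^2$.
Indeed, the symbol of $y\,\p_y^2$ is $y^{-1}d^{\,2}$. Taking brackets with it
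gives all the required monomials with $l=1$, and then those with $l=2$. Brackets
with suitable $y^kd^{\,2}$ raise $l$ further. Therefore in the queer case
\begin{equation}\label{sum}
a^{(1)}+\ldots+a^{(N)}\in\A_0\quad\text{for all}\quad a\in\fa\,,
\end{equation}
where $a^{(i)}$ is the operator $a$ in the variable $y_i$.

\begin{proposition}\label{cond}
We have $R^WL^W\subset\A_0$.
\end{proposition}

\begin{proof}
Put $r=\Delta_1^2$ in the basic case, and $r=\Delta_1(y)\,\Delta_1(y^{-1})$ in
the queer case. Then $r\,\cO(C)^W\subset\Lambda$. In the queer case this holds
because the product of $\Delta_1$ by any symmetric polynomial is a linear
combination of Schur $P$-polynomials. Hence it is a polynomial in the odd power
sums \cite[Section III.8]{M}.

The derivation $\ad r$ is locally nilpotent, so the powers of $r$ form an Ore set
in $\A_0$. The algebra $\A_0[r^{-1}]$ contains $\cO(C)^W$ and $\Omega$. These
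generate $\B$. Indeed, in the basic case $(\ad\Omega)^k f$ is a non-zero multiple
of the operator $f(\p)$ with constant coefficients, for any homogeneous
polynomial $f$ of degree $k$. By \cite[Theorem 5]{LS1}, the invariants of a finite
linear group in the algebra of differential operators are generated by the
invariant polynomials and the invariant operators with constant coefficients. In
the queer case (\ref{poi}) shows that $y\,\p_y^2$ and all the powers of $y$
generate $\D(\CC^*)$ as a Lie algebra. The sums $a^{(1)}+\ldots+a^{(N)}$ with
$a\in\D(\CC^*)$ generate the algebra $\B$ of symmetric tensors. Thus for every
$b\in\B$ we have $b\,r^k\in\A_0$ if $k$ is large.

In the basic case let $\Gamma\subset\B$ consist of the invariant operators with
constant coefficients, and put $r'=r(\p)$. In the queer case let $\Gamma$ consist
of the symmetric polynomials in $y_1\p_1,\ldots,y_N\p_N$, and put
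$r'=\prod_\al v_\al$. Then $r'\,\Gamma\subset\A_0$. In the basic case this follows
by applying powers of $\ad\Omega$ to $r\,\cO(C)^W$. In the queer case it follows
from (\ref{sum}) for the odd powers of $d$. Passing to the symbols, we see that
$\B$ is a finite sum of subspaces of the form $\Gamma\,b\,\cO(C)^W$ with $b\in\B$.
Therefore for some $k\ge1$
\begin{equation}\label{rBr}
r'\,\B\,r^k\subset\A_0\,.
\end{equation}

We will now show that the left ideal $L_0=\D\,r^k\A_0$ contains $L$. By Lemma
\ref{key} applied to $L/(L\cap L_0)$, it suffices to do this at each point
$c\in C^\circ$. By faithful flatness we may extend the coefficients to the
completion $\widehat\cO_c$. Let $\widehat\D$ and $\widehat L_0$ be the resulting
algebra and left ideal. Let $\widehat\A\subset\widehat\D$ be the algebra of the
limits of sequences of elements of $\A_0$ of bounded order. Submodules of
finitely generated $\widehat\cO_c$-modules are closed. So
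$\widehat L_0\,\widehat\A\subset\widehat L_0$.

We claim that for each $\al\in S(c)$ there are formal coordinates $w,z$ on
$C^\al$ such that
\begin{equation}\label{wz}
\widehat\D\,I_\al=\widehat\D\,w+\widehat\D\,\p_z\quad\text{and}\quad
w\,z^2,\ \p_w\p_z\in\widehat\A\,.
\end{equation}
Let $\g$ be $\gl_{m|n}$ or $\osp_{m|2n}$. Denote by $x_i$ and $x'_j$ the two
groups of standard coordinates. Choose their signs so that $\al=x-x'$, where $x$
and $x'$ belong to the first and the second group. The algebra $\Lambda$ contains
$\sum_if(x_i)-\sum_jf(x'_j)$ for any polynomial $f$, which has to be even for
$\osp_{m|2n}$. Let $\nu$ be the common value of $x$ and $x'$ at $c$. As
$c\in C^\circ$, no other coordinate of $c$ equals $\nu$. For $\osp_{m|2n}$ no
coordinate equals $-\nu$. By interpolation, $\widehat\A$ contains $f(x)-f(x')$ for
every formal series $f$ centred at $\nu$. Put $w=x-x'$ and $z=(x+x')/2-\nu$. Then
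$\widehat\A$ contains $w$, $wz$ and $wz^2$.

If $\g$ is exceptional, take isotropic linear coordinates $w=\al$ and $z$ on
$C^\al$, with $z$ shifted to vanish at $c$. The algebra $\Lambda$ contains
$\Delta_1\,\cO(C)^\chi$. Since the $W$-orbit of $c$ is free, $\cO(C)^\chi$ is
dense in $\widehat\cO_c$. So $\widehat\A$ again contains $wz$ and $wz^2$. For any
basic $\g$ the element $[\Omega,[\Omega,wz]]$ is a non-zero multiple of
$\p_w\p_z$, and we get (\ref{wz}).

In the queer case let $\al=\{i,j\}$ and $\nu=y_i(c)$. Put $x=\log(y_i/\nu)$ and
$x'=\log(-y_j/\nu)$. No other coordinate of $c$ equals $\pm\nu$. In (\ref{sum})
take $a=b-b^*$, where $b$ has a prescribed jet at $\nu$. Let $b$ vanish to a high
order at $-\nu$, and at $\pm y_l(c)$ for all $l\ne i,j$. In the limit we get the
elements $f(x)-f(x')$ and $\p_x^2-\p_{x'}^2$ of $\widehat\A$. So (\ref{wz}) holds
with $w=x-x'$ and $z=(x+x')/2$. The claim is proved.

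By (\ref{wz}) the algebra $\widehat\A$ contains the element
$$
t=\tfrac12\,(\ad\p_w\p_z)^2(w\,z^2)=w\,\p_w^2+2\,\p_z\,z\,\p_w\,.
$$
Suppose that $g\,w^l\in\widehat L_0$, where $l\ge1$ and $g$ is an operator in the
other variables. Taking the commutator with $\p_w\p_z$ we get
$g\,w^{l-1}\p_z\in\widehat L_0$. Modulo the left ideal generated by $w^l$ and
$w^{l-1}\p_z$ we have
$$
w^l\,t\equiv(l+1)\,l\,w^{l-1}-2\,l\,w^{l-1}=l\,(l-1)\,w^{l-1}.
$$
So if $l\ge2$, then $g\,w^{l-1}\in\widehat L_0$. Up to an invertible factor, $r^k$
is a monomial in the coordinates $w$ corresponding to the elements of $S(c)$.
Hence $\widehat L_0$ contains the product of these coordinates. It also contains
every product obtained from this one by replacing some of the factors $w$ by the
corresponding $\p_z$. These products generate $\widehat\D\,L$. Thus
$L\subset L_0$.

Averaging over $W$ we get $L^W\subset\B\,r^k\A_0$. So $r'L^W\subset\A_0$ by
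(\ref{rBr}). Let $\dagger$ denote the formal adjoint with respect to a translation
invariant volume form on the group $C$. It fixes $\Lambda$ and $\Omega$, and maps
$L$ onto $R$. So $R^Wr'^{\,\dagger}\subset\A_0$. As $\B$ is a simple domain, we
conclude that
$$
\A_0\supset R^Wr'^{\,\dagger}\,r'L^W=
R^W(\B\,r'^{\,\dagger}\,r'\,\B)\,L^W=R^WL^W.\qedhere
$$
\end{proof}

Let us now prove that $\A=\A_0$, by induction on $\dim C$. We know that
$\A_0\subset\A$ by Proposition \ref{two}. If $\Phi=\varnothing$ then $L=R=\D$, and
$\A_0=\B$ by Proposition \ref{cond}.

Otherwise fix $\al\in\Phi$. By (\ref{ideal}) the projection $\rho:\A\to\D_\al$ is
a homomorphism. Its kernel consists of the $W$-invariant elements of
$I_\al\cap J_\al$. Since $W$ permutes the pairs of ideals $I_\beta,J_\beta$
transitively, this kernel is $(L\cap R)^W$. It is contained in $\A_0$ by
Propositions \ref{RL} and \ref{cond}. So it is enough to check that
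\begin{equation}\label{last}
\rho(\A)\subset\A'\subset\rho(\A_0)\,.
\end{equation}
Let $W'$, $\Lambda'$ and $\Omega'$ correspond to $\g'$.

Each element of $W'$ is induced by an element of $W$ which preserves $I_\al$ and
the decomposition $C=C^\al\times C_\al$. For $\osp_{2m|2n}$ one may have to change
the signs of both coordinates on $C^\al$. For exceptional $\g$ we use the element
$-1\in W$. For $F(4)$ we also use the subgroup $S_3$ which fixes $\al$, and take
for $C_\al$ the plane of its reflection representation. So $\rho(\A)$ consists of
$W'$-invariants. Next let $\beta\neq\al$ be orthogonal to $\al$. The space
$\D_\beta+(I_\beta\cap J_\beta)$ is the tensor product of $\D(C^\al)$ and of the
similar subspace of $\D_\al$. The map $\rho$ is obtained by applying a linear
functional to the first factor of $\D=\D(C^\al)\ot\D_\al$. This gives the first
inclusion in (\ref{last}).

The element $\rho(\Omega)$ differs from $\Omega'$ at most by a scalar. On
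$\Lambda$ the map $\rho$ is given by restriction to the hypersurface $u_\al=0$.
Let us check that $\rho(\Lambda)\supset\Lambda'$. If $\g$ is not exceptional,
then $\Lambda'$ is generated by the power sums, which are restrictions of the
power sums for $\g$. This holds by definition in the queer case, and by
\cite[Section 0.6]{S1} in the basic case. For $\g'=\mathfrak{sl}_2$ it suffices to
restrict the invariant quadratic form.

For $F(4)$ we also restrict the invariant
$x\mapsto\operatorname{str}(\ad x)^6$. As in the proof of (\ref{lam}), only the
roots orthogonal to $\al$ contribute. Apart from $\pm\al$, they form a root system
of type $A_2$. So we get a non-zero multiple of
$$
(x_1-x_2)^6+(x_1-x_3)^6+(x_2-x_3)^6.
$$
This is not proportional to the cube of the quadratic invariant, as the values at
$(1,0,0)$ and $(1,-1,0)$ show. Hence the two restrictions generate the invariants
of the Weyl group of $G_2$.

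The algebra $\A'$ is generated by $\Lambda'$ and $\Omega'$. This holds by the
induction assumption, or by \cite[Theorem 5]{LS1} when $\g'$ is $\mathfrak{sl}_2$
or $G_2$. We get the second inclusion in (\ref{last}). Thus
$\A_0=\Rad(\D(X)^{\g})=\A$, and Theorem \ref{T2} is proved.

\begin{proof}[Proof of Proposition \ref{P2}]
We have just shown that $\rho$ maps $\A$ onto $\A'$, with the kernel $R^WL^W$. Let
$\mathfrak j$ be a non-zero two-sided ideal of $\A$. Then $L^W\mathfrak j\,R^W$ is
a non-zero two-sided ideal of $\B$, so it equals $\B$. Hence
$$
\mathfrak j\supset R^WL^W\,\mathfrak j\,R^WL^W=R^WL^W.
$$
When $\Phi$ is empty the algebra $\A=\B$ is simple. So by induction the ideals of
$\A$ always form a finite chain.

Finally, $L^W\subset\At$. If $L^W$ were contained in $\A$, it would lie in the
kernel of $\rho$, and hence in $R$. Then the proper right ideal $R$ would contain
$L^W\B=\B$, which is impossible.
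\end{proof}

\end{document}
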